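\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Graphs for which the Maximum Multiplicity of an Eigenvalue is $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $k$, we characterize the graphs $G$ for which $k$ is the largest
multiplicity of an eigenvalue among the real symmetric matrices with graph $G$.
This extends the theorem of Johnson, Loewy and Smith for $k=2$. Each such graph
consists of at most $4k(k^2+5k-1)$ parallel paths, and the graphs fall into
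finitely many types, a table of which can be computed from $k$. For fixed $k$ they
can be recognized in linear time. The number of paths, which is the zero forcing
number, has no bound linear in $k$.
\end{abstract}

\section{Introduction}

Let $G$ be a simple undirected graph on $n\ge1$ vertices. We write $S(G)$ for the
set of real symmetric $n$-by-$n$ matrices whose nonzero off-diagonal entries occur
exactly at the edges of $G$, the diagonal being arbitrary. The largest multiplicity
of an eigenvalue of a matrix in $S(G)$ is denoted by $M(G)$. A scalar matrix may be
subtracted without leaving $S(G)$, so
$$M(G)=\max\{\operatorname{nullity}A : A\in S(G)\}.$$
For a set $W$ of vertices, $\partial W$ is the set of vertices outside $W$ that
have a neighbor in $W$.

By \cite{F}, $M(G)=1$ only for paths, and $M(G)$ was found for trees in \cite{JLD}.
In \cite{JLS} it was proved that $M(G)=2$ exactly when $G$ is a graph of two
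parallel paths or belongs to one of finitely many exceptional families. For
$M(G)=3$ the 3-connected graphs are known \cite{vdH1}, there is a reduction formula
for 2-separations \cite{vdH2}, and graphs of maximum degree three have been studied
in \cite{ARS}. We know of no description of all the graphs with $M(G)=k$ for any
$k\ge3$.

Our aim is to give such a description for every $k$ (Theorem \ref{main}). As in
\cite{JLS}, it consists of parallel paths and a finite table of infinite families.
The table is produced by an algorithm, and the bound we obtain on its size is far
too large for it to be printed.

\section{Partial $t$-trees and preliminaries}

The {\em tree-width} $\tw(G)$ is the least $t$ for which $G$ is a partial $t$-tree.
Equivalently, it is the least $t$ for which $G$ has a {\em tree-decomposition} of
width $t$. This is a tree whose nodes carry sets ({\em bags}) of at most $t+1$
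vertices, such that each edge lies in a bag and the nodes whose bags contain a
given vertex form a nonempty subtree. By repeating bags, we may assume that the
tree is rooted and that no node has more than two children.

The first step in \cite{JLS} is that a graph with $M(G)=2$ is a partial 2-tree. We
need a counterpart for all $k$, and prove the following in Appendix A.

\begin{La}\label{tw}
If $M(G)\le k$, then $\tw(G)\le k^2+5k-2$.
\end{La}

That {\em some} bound exists follows from \cite{CdV} and the grid minor theorem
\cite{RS}. The exponent on that route is six, even with the recent grid theorem of
\cite{Haj}. Our proof does not use grids.

We also use zero forcing \cite{AIM}. Color some vertices blue and the others white.
A blue vertex with exactly one white neighbor may {\em force} that neighbor to
become blue. A set is a {\em zero forcing set} if, starting from it, every vertex
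can be made blue. The least size of such a set is $Z(G)$, and $M(G)\le Z(G)$. A
{\em fort} \cite{FH} is a nonempty set $F$ such that no vertex outside $F$ has
exactly one neighbor in $F$. No force can enter a white fort, and when forcing
stalls the white vertices form a fort. So a set is a zero forcing set if and only
if it meets every fort.

It is well known that a fort supports a null vector. We need several at once.

\begin{La}\label{forts}
If $G$ has $m$ disjoint forts, no two of them joined by an edge, then $M(G)\ge m$.
\end{La}
\begin{proof}
Let $F$ be one of the forts. Each $v\in\partial F$ lies in none of the forts and
has at least two neighbors in $F$. Give the edges from $v$ to $F$ nonzero entries
with sum zero. No edge receives two assignments in this way. Give all other edges
the entry 1, and choose the diagonal entries on each $F$ so that the principal
submatrix on $F$ has zero row sums. The indicator vectors of the forts are then
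independent null vectors.
\end{proof}

The next proof is the usual packing and covering argument for bounded tree-width
\cite{RS}. It was applied to forts in \cite{CJMZ}, with path-width in place of
tree-width, to bound $Z(G)$ by means of the number of disjoint forts.

\begin{La}\label{Ztw}
For every graph, $Z(G)\le4(\tw(G)+1)M(G)$.
\end{La}
\begin{proof}
Take a rooted tree-decomposition with bags of size at most $b=\tw(G)+1$ and with at
most two children at each node. For a set $C$ of nodes, let $W(C)$ consist of the
vertices that occur only in bags of $C$. If $C$ and $C'$ are disjoint, then $W(C)$
and $W(C')$ are disjoint and no edge joins them.

Visit the nodes, children before parents. At the node $x$, let $C_x$ consist of $x$
and the descendants that can be reached from $x$ without meeting a marked node.
Mark $x$ if $W(C_x)$ contains a fort. Suppose that $m$ nodes are marked in all.
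Their sets $C_x$ are disjoint, so $m\le M(G)$ by Lemma \ref{forts}.

Let $D$ be the union of the bags of the marked nodes, so $|D|\le mb$. The vertices
outside $D$ are partitioned by the sets $W(C)$, where $C$ runs over the components
left when the marked nodes are deleted from the tree. Such a $C$ equals $C_y$ for
its top node $y$, which is unmarked, so $W(C)$ contains no fort. Also,
$\partial W(C)$ lies in the bags of the marked nodes adjacent to $C$. A node has at
most three neighbors, and therefore $\sum_C|\partial W(C)|\le3mb$.

The complement of $W(C)$ is a zero forcing set. Fix a forcing process that starts
from it, and let $B_C$ be the set of vertices forced by members of
$\partial W(C)$. A vertex forces at most once, so $|B_C|\le|\partial W(C)|$. Every
other force is made by a vertex of $W(C)$, whose neighbors all lie in $W(C)\cup D$.
These forces can be repeated, in the same order, starting from $D\cup B_C$. Hence
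$D\cup\bigcup_CB_C$ is a zero forcing set, and its size is at most $4mb$.
\end{proof}

\section{Graphs of $z$ parallel paths}

Fix $z\ge1$. We use words in the $z(z+1)/2$ letters
$$p_i\quad(1\le i\le z),\qquad e_{ij}=e_{ji}\quad(1\le i<j\le z).$$
A word is {\em simple} if $p_i$ or $p_j$ occurs between any two occurrences of
$e_{ij}$.

\begin{Dn}
A simple word $w$ determines a graph $G(w)$ as follows. Begin with $z$ isolated
vertices, the {\em current vertices} of paths $1,\dots,z$, and read $w$ from left
to right. At the letter $p_i$, attach a new vertex to the current vertex of path
$i$ and make it current instead. At the letter $e_{ij}$, join the current vertices
of paths $i$ and $j$. A graph isomorphic to some $G(w)$ is a {\em graph of $z$
parallel paths}.
\end{Dn}

Simplicity means that no edge is created twice. For $z=2$ we obtain two induced
paths joined by edges that do not cross. This is the notion of \cite{JLS}, except
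that we do not exclude a single path. The following lemma is due to Row \cite{Row}
for $z=2$. In general it restates the description of forcing chains by parallel
increasing path covers \cite{PIP}.

\begin{La}\label{word}
$G$ is a graph of $z$ parallel paths if and only if it has a zero forcing set of
size $z$.
\end{La}
\begin{proof}
In $G(w)$, color the $z$ initial vertices blue. When $p_i$ is read, all neighbors
of the outgoing vertex, other than the new vertex, have already been created. So
the letters $p_i$, in order, describe legal forces.

Conversely, list the forces of a process that starts from $z$ vertices. They form
$z$ chains. At each moment, call the last blue vertex of each chain current. We
write a word in such a way that, once a vertex has forced, all edges at it have
been written. Suppose that the next force is $u\to v$, on chain $i$. If $uu'$ is an
unwritten edge with $u'\ne v$, then $u'$ is blue and has not forced. So $u'$ is the
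current vertex of another chain $j$, and we write $e_{ij}$. After all such edges,
write $p_i$. When the process ends, the unwritten edges join current vertices, and
we write them as well.
\end{proof}

Lemmas \ref{tw}, \ref{Ztw} and \ref{word} give the first half of our description.

\begin{Tm}\label{paths}
If $M(G)=k$, then $G$ is a graph of $z$ parallel paths for some $z$ with
$$k\le z=Z(G)\le f(k):=4k(k^2+5k-1).$$
\end{Tm}

\begin{Rk}\label{transfer}
The matrix structure of graphs of $z$ parallel paths.
Let $V=\R^{2z}$ have coordinates $x_1,\dots,x_z,y_1,\dots,y_z$, corresponding basis
vectors $\xi_1,\dots,\xi_z,\eta_1,\dots,\eta_z$, and the symplectic form
$\ip{(x,y)}{(x',y')}=x\cdot y'-y\cdot x'$. Put
$V_i=\operatorname{span}(\xi_i,\eta_i)$. To each letter we attach a subset of the
symplectic group $\Sp(V)$. Coordinates that are not mentioned are left unchanged.
\begin{itemize}
\item $X(p_i)$ consists of the maps $(x_i,y_i)\mapsto(x_i',y_i')$ given by
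\begin{equation}\label{step}
y_i+dx_i+cx_i'=0,\qquad y_i'=cx_i+d'x_i',
\end{equation}
where $c\ne0$ and $d,d'$ are arbitrary. These are exactly the elements of
$\operatorname{SL}(V_i)$ whose $(1,2)$ entry is nonzero.
\item $X(e_{ij})$ consists of the maps $y_i'=y_i+ax_j$, $y_j'=y_j+ax_i$ with
$a\ne0$.
\end{itemize}
The closure of each of these sets is a group, and we call its elements
{\em elementary}. For a word $w=\alpha_1\cdots\alpha_m$, put
$X(w)=X(\alpha_m)\cdots X(\alpha_1)$, with $X(w)=\{I\}$ if $m=0$. For a nonempty
set $X\subseteq\Sp(V)$, put
$$\mu(X)=\max\left\{\operatorname{nullity}\left(
\begin{bmatrix}D&I\end{bmatrix}g\begin{bmatrix}I\\0\end{bmatrix}\right):
g\in X,\ D\text{ real diagonal}\right\}.$$
\end{Rk}

\begin{La}\label{mu}
If $w$ is simple, then $M(G(w))=\mu(X(w))$.
\end{La}
\begin{proof}
Choose parameters for every letter of $w$, with product $g\in X(w)$, and choose
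$D$. Define $A\in S(G(w))$ by putting each number $c$ or $a$ on the edge created by
its letter. The diagonal entry at a vertex is the sum of two terms. The first is
the $d'$ of the letter that creates the vertex, or 0 for an initial vertex. The
second is the $d$ of the letter that leaves the vertex, or $D_{ii}$ for the last
vertex of path $i$. Every matrix in $S(G(w))$ arises in this way.

Prescribe the values $x\in\R^z$ of a vector at the initial vertices, and read $w$
starting from the state $(x,0)$. By induction, $x_i$ is always the value at the
current vertex of path $i$, and $y_i$ is the sum of the terms read so far in the
row of $A$ at that vertex. Indeed, the first equation in (\ref{step}) says that the
row at the outgoing vertex is satisfied, and it determines the value at the new
vertex. So $x$ has a unique extension that satisfies all rows except those at the
$z$ last vertices. The remaining rows say that $y+Dx=0$ in the final state. Hence
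$A$ has the same nullity as the matrix in the definition of $\mu$.
\end{proof}

\section{Blocks and their groups}

There are infinitely many words. We now show that a stretch of a word in which the
same letters keep recurring has an effect that depends only on which letters they
are. Throughout, $N=288z^2$.

\begin{Dn}
A nonempty set $\Sigma$ of letters is {\em admissible} if it contains $p_i$ or
$p_j$ whenever it contains $e_{ij}$. A {\em round} of $\Sigma$ is a word whose set
of letters is exactly $\Sigma$. A {\em $\Sigma$-block} is a concatenation of $N$
rounds of $\Sigma$. The rounds may be different and may have any length.
\end{Dn}

For a subspace $U\subseteq V$, let $\Sp_U$ be the group of all $g\in\Sp(V)$ with
$(g-I)V\subseteq U$. The fixed space of $g$ is $((g-I)V)^\perp$, so the elements of
$\Sp_U$ fix $U^\perp$ pointwise. It follows that $\Sp_U$ and $\Sp_{U'}$ commute if
$U\perp U'$. The {\em transvections} with center $u$ are the maps
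$T_{u,c}(v)=v+c\ip vu u$. They satisfy $hT_{u,c}h^{-1}=T_{hu,c}$ for
$h\in\Sp(V)$. The following is a weak form of a classical fact \cite{D}.

\begin{La}\label{transv}
Each $g\in\Sp_U$ is a product of at most $2\dim U$ transvections with centers in
$U$.
\end{La}
\begin{proof}
Let $g\ne I$. If $\ip{gv}v\ne0$ for some $v$, put $u=gv-v$ and
$c=1/\ip{gv}v$. Then $T_{u,c}g$ fixes $v$ as well as every vector fixed by $g$. If
$\ip{gv}v=0$ for all $v$, take any nonzero $u\in(g-I)V$. Then $T_{u,1}g$ fixes
every vector fixed by $g$, and
$\ip{T_{u,1}gv}v=\ip{gv}u\ip uv$ is nonzero for some $v$, so the first case applies
to it. Thus at most two transvections with centers in $U$ are needed to enlarge the
fixed space, whose codimension is at most $\dim U$.
\end{proof}

Let $\Sigma$ be admissible. Consider the graph whose vertices are the indices $i$
with $p_i\in\Sigma$, two of them being adjacent if $e_{ij}\in\Sigma$. For a
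component $C$ of this graph, let $J_C$ be the set of all $j\notin C$ such that
$e_{ij}\in\Sigma$ for some $i\in C$. Note that $p_j\notin\Sigma$ for such $j$. Put
$$U_C=\bigoplus_{i\in C}V_i\ \oplus\ \operatorname{span}(\eta_j:j\in J_C).$$
The spaces $U_C$ are mutually orthogonal, so
$$H_\Sigma=\prod_C\Sp_{U_C}$$
is a product of commuting groups. Each letter $\alpha\in\Sigma$ has an index in
exactly one component $C$. We say that $\alpha$ {\em belongs} to $C$. In that case
$X(\alpha)\subseteq\Sp_{U_C}$.

\begin{La}\label{gen}
Each element of $\Sp_{U_C}$ is a product of at most $144z^2$ elementary maps whose
letters belong to $C$.
\end{La}
\begin{proof}
Since $\dim U_C\le2z$, Lemma \ref{transv} shows that it is enough to write each
$T_{u,c}$ with $u\in U_C$ as a product of at most $36z$ such maps. Let $u_i$ denote
the component of $u$ in $V_i$.

Suppose first that $u_{i_0}\ne0$ for some $i_0\in C$. We use the following move.
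Let $e_{ij}\in\Sigma$, with $i\in C$ and $u_i\ne0$. Apply an element of
$\operatorname{SL}(V_i)$ to make $u_i=\xi_i$. If $j\in C$, apply an element of
$\operatorname{SL}(V_j)$ to make $u_j$ a multiple of $\eta_j$. If $j\in J_C$, it is
one already. An elementary map of $e_{ij}$ now turns $u_j$ into any desired
multiple of $\eta_j$. The move uses at most three elementary maps, leaves $u_i$
nonzero, and alters no component other than $u_i$ and $u_j$.

Take a tree on $C\cup J_C$, rooted at $i_0$, whose edges are letters of $\Sigma$
and in which the members of $J_C$ are leaves. Moving outward from the root, make
all the components on the tree nonzero. Then, moving inward, make all of them zero
except the one at the root. This gives a product $h$ of at most $6(z-1)$ elementary
maps with $hu\in V_{i_0}$. Since $T_{hu,c}\in\operatorname{SL}(V_{i_0})$, the map
$T_{u,c}=h^{-1}T_{hu,c}h$ is a product of at most $12z$ elementary maps.

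Otherwise $u\in\operatorname{span}(\eta_j:j\in J_C)$. For any $i\in C$,
$$T_{u,c}=T_{\eta_i+u,\,c/2}\;T_{\eta_i-u,\,c/2}\;T_{\eta_i,\,-c},$$
and the first case applies to each of the three factors.
\end{proof}

The sets $X(\alpha)$ are smaller than their closures, because the entries on the
edges may not vanish. To deal with this we adapt a standard argument from the
theory of algebraic groups, that two dense open sets multiply to the whole group.

\begin{Tm}\label{block}
If $\Sigma$ is admissible and $w$ is a $\Sigma$-block, then $X(w)=H_\Sigma$.
\end{Tm}
\begin{proof}
Clearly $X(w)\subseteq H_\Sigma$. Write $w=w_1w_2$, where each $w_s$ has $144z^2$
rounds. If each letter of $w_s$ is allowed to contribute any of its elementary
maps, the identity included, then the products fill out $H_\Sigma$. Indeed, each
round can supply, for every component $C$, one of the factors required by Lemma
\ref{gen}, and factors from different components commute. By continuity, $X(w_s)$
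is dense in $H_\Sigma$.

The sets $H_\Sigma$, $X(w_1)$ and $X(w_2)$ are polynomial images of semialgebraic
sets, so they are semialgebraic. A nonempty semialgebraic set $X$ satisfies
$\dim(\overline X\setminus X)<\dim X$ \cite[Proposition 2.8.13]{BCR}. Hence the
complement of $X(w_s)$ in $H_\Sigma$ has smaller dimension than $H_\Sigma$. For any
$h\in H_\Sigma$, the same is true of the complement of $X(w_2)^{-1}h$. Two such
complements cannot cover $H_\Sigma$. So $g_1=g_2^{-1}h$ for some $g_1\in X(w_1)$
and $g_2\in X(w_2)$, and $h=g_2g_1\in X(w)$.
\end{proof}

\noindent{\bf Example.} Suppose that $\Sigma$ contains $p_1,\dots,p_z$ and that its
letters $e_{ij}$ form a connected graph on $\{1,\dots,z\}$. Then
$H_\Sigma=\Sp(V)$. If a simple word $w$ contains a $\Sigma$-block, then
$X(w)=\Sp(V)$, whatever precedes and follows the block. Taking $g=I$ and $D=0$ in
the definition of $\mu$ shows that $M(G(w))=z$.

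\section{The types and the general result}

\begin{Dn}
A {\em type} on $z$ paths is a finite sequence of symbols, each of which is either
a letter or a symbol $[\Sigma]$ with $\Sigma$ admissible. A word {\em fits} the
type if it is obtained by replacing each symbol $[\Sigma]$ by some $\Sigma$-block.
A graph {\em has} the type if it is isomorphic to $G(w)$ for a simple word $w$ that
fits it.
\end{Dn}

The symbols $[\Sigma]$ play the part of the subdividable edges and the paths of
arbitrary length in the table of \cite{JLS}. They allow one type to describe
infinitely many graphs. Our general result is the following.

\begin{Tm}\label{main}
For every $k\ge1$ there is a finite table $\mathcal T_k$ of types, computable from
$k$, such that a graph $G$ satisfies $M(G)=k$ if and only if $G$ has one of the
types in $\mathcal T_k$. Each type in the table is on $z\le4k(k^2+5k-1)$ paths and
has fewer than $(288z^2)^{z(z+1)/2}$ symbols.
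\end{Tm}

Two lemmas remain. The induction in the first, on the set of letters of a word, is
a familiar one in semigroup theory.

\begin{La}\label{short}
A simple word with $s$ distinct letters fits a type with fewer than $N^s$ symbols.
\end{La}
\begin{proof}
We use induction on $s$. For $s=0$, take the empty type. Otherwise let $\Sigma$ be
the set of letters of the word $w$. Cut off the shortest initial segment that is a
round of $\Sigma$, and repeat this as often as possible. We obtain
$$w=w_1\alpha_1\,w_2\alpha_2\cdots w_r\alpha_r\,w_{r+1},$$
where the $\alpha_t$ are letters, each $w_t\alpha_t$ is a round, and each $w_t$ is
a simple word with fewer than $s$ distinct letters.

If $r\ge N$, then every letter of $\Sigma$ occurs twice, so $\Sigma$ is admissible
because $w$ is simple. Merging the surplus into the $N$th round shows that $w$ is a
$\Sigma$-block, and $w$ fits the type $[\Sigma]$. If $r<N$, apply the induction
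hypothesis to each $w_t$. The resulting type has at most
$N(N^{s-1}-1)+N-1=N^s-1$ symbols.
\end{proof}

\begin{La}\label{value}
To each type $\tau$ there corresponds an integer $\mu(\tau)$, computable from
$\tau$, such that $M(G)=\mu(\tau)$ for every graph $G$ that has type $\tau$.
\end{La}
\begin{proof}
By Theorem \ref{block}, the set $X(w)$ is the same for all words $w$ that fit
$\tau$. Let $\mu(\tau)=\mu(X(w))$, and apply Lemma \ref{mu}. To compute
$\mu(\tau)$, let $w$ be the word in which each $[\Sigma]$ is replaced by $N$ copies
of a list of the letters of $\Sigma$. For each $j\le z$, the statement
$\mu(X(w))\ge j$ says that an explicit system of polynomial equations and
inequations with integer coefficients has a real solution. This is decidable by
Tarski's theorem \cite{T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
List the finitely many types that satisfy the two stated bounds, and let
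$\mathcal T_k$ consist of those with $\mu(\tau)=k$. By Lemma \ref{value}, the table
is computable, and a graph that has one of its types satisfies $M(G)=k$.
Conversely, suppose that $M(G)=k$. By Theorem \ref{paths}, $G$ is isomorphic to
$G(w)$ for a simple word $w$ on $z\le f(k)$ paths. By Lemma \ref{short}, $w$ fits a
type $\tau$ with fewer than $N^{z(z+1)/2}$ symbols. By Lemma \ref{value},
$\mu(\tau)=k$, so $\tau\in\mathcal T_k$.
\end{proof}

Note that any one word for $G$ will do, so there is no need to search through the
representations of $G$.

\begin{Cy}
There are a computable function $c(k)$ and an algorithm that, given $G$ and $k$,
decides whether $M(G)=k$ in time $c(k)\,n$.
\end{Cy}
\begin{proof}
We use two known algorithms, each linear in $n$ with a constant computable from the
remaining data. The first, given $t$, finds a tree-decomposition of width at most
$t$ or reports that there is none \cite{B}. The second, given such a decomposition
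and a formula of monadic second-order logic with a free set variable, finds a set
of vertices that satisfies the formula or reports that there is none \cite{FFG}.

Apply the first with $t=k^2+5k-2$. Apply the second to the formula that says that a
set has at most $f(k)$ elements and meets every fort. If either reports failure,
then $M(G)\ne k$ by Lemma \ref{tw} or Theorem \ref{paths}. Otherwise $G$ has at
most $tn$ edges and we have a zero forcing set of size $z\le f(k)$. The proof of
Lemma \ref{word} gives a word for $G$ in linear time. The proof of Lemma
\ref{short}, a recursion of depth at most $z(z+1)/2$, gives a type $\tau$ for it in
linear time. Finally, $\mu(\tau)$ is computed in a time bounded in terms of $k$.
\end{proof}

\begin{Rk}
The exceptional graphs of \cite{JLS} show that $k$ paths do not always suffice.
Unbounded differences $Z(G)-M(G)$ are also well known (see, for example,
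\cite{Moj}). In Appendix B we show that even the ratio $Z(G)/M(G)$ is unbounded.
For some $c>0$ and all large $k$,
$$c\,k\log k\ \le\ \max\{Z(G):M(G)\le k\}\ \le\ 4k(k^2+5k-1).$$
We have not determined the true order of this maximum.
\end{Rk}

\begin{Rk}
The theorem of \cite{JLS} holds over every infinite field, whereas Theorem
\ref{main} is proved here only over $\R$. The real field is used in the density
argument of Theorem \ref{block}, in the decision procedure of Lemma \ref{value},
and in Appendix A.
\end{Rk}

\appendix
\setcounter{section}{1}
\setcounter{Tm}{0}
\setcounter{equation}{0}
\section*{Appendix A}

Here we prove Lemma \ref{tw}, in a stronger form. A matrix $A\in S(G)$ has the
{\em Strong Arnold Property} if $0$ is the only real symmetric matrix $Y$ that
satisfies $AY=0$ and vanishes on the diagonal and at the edges of $G$. Let $\nu(G)$
be the largest nullity of a positive semidefinite matrix in $S(G)$ with this
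property. Then $\nu(G)\le M(G)$, and $\nu(G')\le\nu(G)$ for every minor $G'$ of $G$
\cite{CdV}.

We also use the following theorem \cite{ST}. If $\tw(G)\ge h$, then one can assign
to each set $X$ of at most $h$ vertices the vertex set $\beta(X)$ of a component of
$G-X$, in such a way that any two of these sets intersect or are joined by an edge.
Since $\beta(X)$ is connected, it follows that
\begin{equation}\label{haven}
Q\cap\beta(X)=\emptyset\quad\Longrightarrow\quad\beta(X)\subseteq\beta(Q).
\end{equation}
In particular, enlarging $X$ shrinks $\beta(X)$, and
$\beta(\partial\beta(X))=\beta(X)$.

The first lemma is a variant of constructions in \cite{DJGT} and \cite{LS}.

\begin{La}\label{mesh}
Let $r\ge2$ and $\tw(G)\ge r^2+3r-5$. Then $G$ has disjoint connected vertex sets
$W,S_1,\dots,S_r$ with the following property. If $U_j$ is the set of vertices of
$W$ with a neighbor in $S_j$, then for all $i<j$ there are $2i$ disjoint paths from
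$U_i$ to $U_j$ in $G[W]$. (A path may be a single vertex.)
\end{La}
\begin{proof}
Take $\beta$ as above, with $h=r^2+3r-5$. Call $Y$ {\em extreme} if
$Y=\partial\beta(Y)$ and there is no $Y'$ with $|Y'|\le|Y|$ and
$\beta(Y')\subsetneq\beta(Y)$. The empty set is extreme. We maintain an extreme set
$Y$ and disjoint sets $S_1,\dots,S_r$, each connected or empty, that avoid
$\beta(Y)$ and together cover $Y$. At the start, all of them are empty.

We claim that, if $|Y|<h$, then any chosen number $|Y\cap S_j|$ can be increased by
one while the others stay the same. Pick $v\in\beta(Y)$, adjacent to $Y\cap S_j$ if
$S_j\ne\emptyset$. Add $v$ to $S_j$ and put $Y^+=Y\cup\{v\}$. Among the sets $Y'$
with $|Y'|\le|Y|+1$ and $\beta(Y')\subseteq\beta(Y^+)$, choose one with
$\beta(Y')$ minimal, and replace it by $\partial\beta(Y')$. Then $Y'$ is extreme.
Since $\beta(Y^+)\subsetneq\beta(Y)$ and $Y$ is extreme, $|Y'|=|Y|+1$.

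Let $K$ be the subgraph induced by $(Y^+\cup\beta(Y^+))\setminus\beta(Y')$. It
contains $Y^+$ and $Y'$. Suppose that a set $Q$ of at most $|Y|$ vertices of $K$
meets every path from $Y'$ to $Y^+$ in $K$. By (\ref{haven}),
$\beta(Y')\subseteq\beta(Q)$. Any path in $G$ from $\beta(Y')$ to $Y^+$ contains a
path from $Y'$ to $Y^+$ in $K$, so $\beta(Q)$ avoids $Y^+$. By (\ref{haven}) again,
$\beta(Q)\subseteq\beta(Y^+)\subsetneq\beta(Y)$, which is impossible because $Y$ is
extreme. So, by Menger's theorem, $K$ has $|Y|+1$ disjoint paths from $Y^+$ to
$Y'$. Add each path to the set $S_i$ that contains its first vertex, and replace
$Y$ by $Y'$. This proves the claim.

Continue until $|Y\cap S_i|=2i$ for $i<r$ and $|Y\cap S_r|=2r-2$. Then
$|Y|=r^2+r-2$. Put $W=\beta(Y)$. Suppose that $i<j$ and that a set $X\subseteq W$
with $|X|<2i$ meets every path from $U_i$ to $U_j$ in $G[W]$. Then
$|Y\cup X|\le h$, and the connected set $W'=\beta(Y\cup X)\subseteq W\setminus X$
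misses $U_i$ or $U_j$. Thus $\partial W'$ lies in $Y\cup X$ and misses at least
$2i$ vertices of $Y$, so $|\partial W'|<|Y|$. As $\beta(\partial W')=W'$ and $Y$ is
extreme, $W'=W$. But then $\partial W'=Y$, a contradiction. Menger's theorem now
gives the paths.
\end{proof}

The successive choice of orthogonal vectors in the next proof follows the idea of
\cite{LSS}.

\begin{Tm}\label{nu}
If $\nu(G)\le k$, where $k\ge1$, then $\tw(G)\le k^2+5k-2$.
\end{Tm}
\begin{proof}
Suppose not, and put $r=k+1$. Then $\tw(G)\ge r^2+3r-5$, and Lemma \ref{mesh}
applies. Let $G'$ consist of $G[W]$ and pairwise nonadjacent vertices
$s_1,\dots,s_r$, where $s_j$ has neighborhood $U_j$. This is a minor of $G$, so it
is enough to show that $\nu(G')\ge r$.

First we find a positive definite $A_0\in S(G[W])$ whose inverse $\Gamma$ satisfies
\begin{equation}\label{rank}
\operatorname{rank}\Gamma[U_j,U_i]\ge2i\qquad(i<j).
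\end{equation}
Fix $i<j$, and let $P$ be the adjacency matrix, indexed by $W$, of the union of the
$2i$ paths. The inverse of $I-P/3$ is positive between the two ends of a path and
zero between different paths. So the minor of the inverse indexed by the final and
initial vertices of the paths is not identically zero, as a rational function on
the space of symmetric matrices that vanish at the nonedges of $G[W]$. A generic
point of this space near $I$ therefore serves as $A_0$ for all $i<j$ at once.

Next we choose $b_1,\dots,b_r\in\R^W$ in turn, so that for each $i$:
\begin{itemize}
\item[(a)] $b_i$ has support exactly $U_i$, and $b_l^t\Gamma b_i=0$ for $l<i$;
\item[(b)] for each $j>i$, every nontrivial linear combination of
$\Gamma b_1,\dots,\Gamma b_i$ has at least two nonzero entries in $U_j$.
\end{itemize}
Suppose that $b_1,\dots,b_{i-1}$ have been chosen. Let $L$ be the space of vectors
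supported in $U_i$ and orthogonal to $\Gamma b_1,\dots,\Gamma b_{i-1}$. By (b) at
the previous step, no coordinate in $U_i$ vanishes identically on $L$. For $j>i$,
the image of $L$ under $b\mapsto(\Gamma b)|_{U_j}$ has dimension at least
$2i-(i-1)=i+1$, by (\ref{rank}). So this image is not contained in the span of the
$i-1$ vectors $(\Gamma b_l)|_{U_j}$, $l<i$, and any one coordinate vector. Hence
(a) and (b) hold for every $b_i\in L$ outside finitely many proper subspaces.

Let $B$ have columns $b_1,\dots,b_r$, and put
$$A=\begin{bmatrix}A_0&B\\B^t&B^t\Gamma B\end{bmatrix},\qquad
E=\begin{bmatrix}-\Gamma B\\I\end{bmatrix}.$$
By (a), $B^t\Gamma B$ is diagonal and $A\in S(G')$. The Schur complement of $A_0$
in $A$ is zero. So $A$ is positive semidefinite of nullity $r$, and the columns of
$E$ span its null space.

Let $Y$ be symmetric with $AY=0$, and suppose that it vanishes on the diagonal and
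at the edges of $G'$. Then $Y=EQE^t$, where $Q$ is the principal submatrix of $Y$
on $s_1,\dots,s_r$. If $Q\ne0$, let column $j$ be its last nonzero column. Then
$Q_{ij}=0$ for $i\ge j$, by symmetry and because the diagonal is zero. The
vanishing of $Y$ at the edges from $s_j$ says that
$\sum_{i<j}Q_{ij}\Gamma b_i$ is zero on $U_j$, contrary to (b). Hence $Y=0$, and
$\nu(G')\ge r$.
\end{proof}

\noindent{\bf Remark.} The exponent 2 in Theorem \ref{nu} cannot be lowered. The
Strong Arnold Property requires the $n$ vertices and $m$ edges to impose at least
$\nu(\nu+1)/2$ linear conditions on $Q$, so $\nu(\nu+1)/2\le n+m$. Cubic expanders
thus have $\nu=O(\sqrt n)$, while their tree-width is of order $n$.

\setcounter{section}{2}
\setcounter{Tm}{0}
\setcounter{equation}{0}
\section*{Appendix B}

We show that the number of paths in Theorem \ref{paths} cannot be bounded linearly
in $k$. We need an upper bound on the nullity that holds for every choice of
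nonzero entries and does not come from zero forcing. The idea of rescaling a matrix
in order to bound its rank is taken from \cite{BDWY}, and the recursion that
defines our scaling is that of Gaussian belief propagation.

\begin{La}\label{girth}
Let $\mathcal B$ be a connected regular bipartite graph of degree at least two and
girth greater than $4\ell$. Call its two classes rows and columns, and let each
have size $m$. Every real $m$-by-$m$ matrix $(a_{rv})$ whose nonzero entries occur
exactly at the edges of $\mathcal B$ has nullity at most $m/(\ell+1)$.
\end{La}
\begin{proof}
For nonnegative weights $c=(c_{rv})$ on the edges, put $\pi_v=\sum_rc_{rv}$ and
$$\Phi(c)_{rv}=a_{rv}^2\Bigg/\sum_{u\sim r,\ u\ne v}\frac{a_{ru}^2}{\pi_u-c_{ru}},$$
with the value 0 if one of the denominators $\pi_u-c_{ru}$ in the sum vanishes. The
map $\Phi$ is continuous. If $\pi_u>c_{ru}$ for all $u\sim r$, and
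$y_{ru}=a_{ru}^2/(\pi_u-c_{ru})$, then clearing denominators shows that
\begin{equation}\label{equiv}
c_{rv}\le\Phi(c)_{rv}\quad\Longleftrightarrow\quad
\frac{c_{rv}}{\pi_v}\le\frac{y_{rv}}{\sum_{u\sim r}y_{ru}}.
\end{equation}

We first find $c\ne0$ with $c\le\Phi(c)$. For $\varepsilon>0$, Brouwer's theorem
gives positive weights $c$ with sum 1 and a number $\lambda>0$ such that
$\lambda c_{rv}=\Phi(c)_{rv}+\varepsilon$ on every edge. If $\lambda\le1$, then
$c_{rv}>\Phi(c)_{rv}$ on every edge, and (\ref{equiv}) gives
$\sum_vc_{rv}/\pi_v>1$ for each of the $m$ rows. This is impossible, since the sum
of $c_{rv}/\pi_v$ over all edges is $m$. So $c_{rv}\le\Phi(c)_{rv}+\varepsilon$,
and a limit point as $\varepsilon\to0$ is the required $c$.

Next we show that all $\pi_v$ are positive. Let $C$ be the set of columns with
$\pi_v>0$, and let $R$ be the set of rows with some $c_{rv}>0$. If $c_{rv}>0$, then
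$\pi_u>c_{ru}$ for all other neighbors $u$ of $r$. Thus every neighbor of $r$ lies
in $C$. Moreover, $\sum_uc_{ru}/\pi_u\le1$. This follows from (\ref{equiv}) if
$\pi_v>c_{rv}$. If $\pi_v=c_{rv}$, then $c_{ru}\le\Phi(c)_{ru}=0$ for $u\ne v$, and
the sum is 1. Summing over $R$ gives $|C|\le|R|$. As all neighbors of $R$ lie in
$C$ and $\mathcal B$ is regular and connected, $C$ contains every column.

Now let $x$ be a null vector. For an edge $rv$ and $0\le j\le\ell$, let $E_j(r,v)$
be the sum of $\pi_ux_u^2$ over the columns $u\ne v$ that are reached from $v$ by a
path of length at most $2j$ beginning with $vr$. We claim that
\begin{equation}\label{energy}
E_j(r,v)\ge j\,c_{rv}x_v^2.
\end{equation}
This is trivial if $j=0$ or $c_{rv}=0$. Let $j<\ell$ and $c_{rv}>0$. By the girth
assumption and induction,
$$E_{j+1}(r,v)=\sum_{u\sim r,\ u\ne v}\Big(\pi_ux_u^2+
\sum_{r'\sim u,\ r'\ne r}E_j(r',u)\Big)
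\ge(j+1)\sum_{u\sim r,\ u\ne v}(\pi_u-c_{ru})x_u^2.$$
Since $a_{rv}x_v=-\sum_{u\ne v}a_{ru}x_u$, the Cauchy--Schwarz inequality shows
that the last sum is at least $\Phi(c)_{rv}x_v^2\ge c_{rv}x_v^2$. This proves
(\ref{energy}).

Give the null space the norm $\|x\|^2=\sum_u\pi_ux_u^2$. Summing (\ref{energy})
over the neighbors $r$ of $v$, with $j=\ell$, and using the girth once more, we get
$\|x\|^2\ge(\ell+1)\pi_vx_v^2$. If $x^1,\dots,x^d$ is an orthonormal basis, then
$\sum_i(x^i_v)^2$ is the maximum of $x_v^2$ over the unit null vectors. Therefore
$$d=\sum_v\pi_v\sum_i(x^i_v)^2\le\frac m{\ell+1}.\qedhere$$
\end{proof}

\begin{Tm}
There is a constant $c>0$ such that, for every large $k$, some connected graph $G$
has $M(G)\le k$ and $Z(G)\ge c\,k\log k$.
\end{Tm}
\begin{proof}
Let $q\equiv5\pmod{1028}$ be a large prime. Then $q\equiv1\pmod4$, and $257$ is not
a square modulo $q$. By \cite{LPS}, there is a connected 258-regular bipartite
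graph $\mathcal B$ on $2m=q(q^2-1)$ vertices, of girth at least
$4\log_{257}q-\log_{257}4$, all of whose eigenvalues other than $\pm258$ have
absolute value at most $2\sqrt{257}$. By the expander mixing lemma, if $s$ rows and
$s$ columns span no edge, then $s\le2\sqrt{257}\,m/258<m/8$. By the prime number
theorem for progressions, we may choose $q$ so that $k/4\le m\le k/2$. Let $\ell$
be the largest integer such that the girth exceeds $4\ell$. Then $\ell$ is at least
a constant multiple of $\log k$.

Let $G$ have independent sets $L_0,\dots,L_\ell$ of $m$ vertices each, with a copy
of $\mathcal B$ between consecutive sets and no other edges. Let $A\in S(G)$. The
null vectors that vanish on $L_0$ have codimension at most $m$ in the null space.
If a null vector vanishes on $L_0,\dots,L_{t-1}$, then its restriction to $L_t$ is
a null vector of $A[L_{t-1},L_t]$. So Lemma \ref{girth} gives
$$M(G)\le m+\frac{\ell m}{\ell+1}<2m\le k.$$

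In a forcing process, let $u_1\to v_1,\dots,u_s\to v_s$ be, in order, the forces
from one of the sets $L_t$ into a given neighboring set. Then $u_a$ is not adjacent
to $v_b$ when $a<b$. So the first $\lfloor s/2\rfloor$ of the $u_a$ and the last
$\lfloor s/2\rfloor$ of the $v_b$ span no edge, whence $s<m/4+1$. It follows that
fewer than $m/2+2$ vertices of each $L_t$ are forced. Therefore
$Z(G)\ge(\ell+1)(m/2-2)$, as required.
\end{proof}

\end{document}
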